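\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\les}{\lesssim}
\newcommand{\lea}{\lessapprox}
\newcommand{\gea}{\gtrapprox}

\begin{document}

\title[Bilinear Maximal Bochner-Riesz below $L^2$]
{Sharp Bounds for Bilinear Maximal Bochner-Riesz Operators below $L^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain $L^{p_1}(\rn)\times L^{p_2}(\rn)\to L^p(\rn)$ bounds for the bilinear maximal Bochner-Riesz operator down to the optimal index $\frac{2n-1}2(\frac1p-1)$. When $n=1$ they hold for all $1<p_1,p_2\le2$, and we also settle the endpoint for $p_1,p_2<2$. When $n\ge2$ they hold in a sector around the diagonal $p_1=p_2$, and we show that they fail for some $1<p_1,p_2\le2$.
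\end{abstract}

\maketitle

\section{Introduction}

Bochner-Riesz means are the classical way to sum Fourier series and integrals over balls, and their pointwise convergence is governed by a maximal operator. Below $L^2$ this operator needs more smoothness than a single mean does. Tao \cite{T98} showed that its $L^p(\rn)$ boundedness requires $\la\ge\frac{2n-1}{2p}-\frac n2$, and conjectured that this is the true threshold when it is positive. For progress in the plane see Tao \cite{T02} and Guo and Wang \cite{GW}.

We study the bilinear version of this problem. With $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$ and $\la>0$, put
$$
A_t^\la(f,g)(x)=\frac1{(2\pi)^{2n}}\iint\Big(1-\frac{|\xi|^2+|\eta|^2}{t^2}\Big)_+^\la\widehat f(\xi)\widehat g(\eta)e^{ix\cdot(\xi+\eta)}d\xi d\eta
$$
and $T_*^\la(f,g)=\sup_{t>0}|A_t^\la(f,g)|$. We always write
$$
\frac1p=\frac1{p_1}+\frac1{p_2},\qquad \la(p)=\frac{2n-1}2\Big(\frac1p-1\Big).
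$$

He \cite{He} proved that $T_*^\la$ maps $L^2\times L^2$ to $L^1$ for $\la>(4n+3)/5$, and reached exponents $p_1,p_2<2$ by interpolation. He also showed that $\la\ge\la(p)$ is necessary, and asked whether $\la(p)$ is the correct threshold. The index on $L^2\times L^2$ was lowered to $(2n+3)/4$ by Grafakos, He and Honz\'ik \cite{GHH}, to $1$ by Jeong and Lee \cite{JL}, and to $0$ by Kaur and Shrivastava \cite{KS}. For $1<p_1,p_2\le2$ the best sufficient condition in the literature known to us is
\begin{equation}\label{old}
\la>n\Big(\frac1p-1\Big),
\end{equation}
due to \cite{KS} for $n=1$ and to He, Li and Zheng \cite{HLZ} for $n\ge2$. On the diagonal $p_1=p_2$ one reaches $\la(p)$ by interpolating \cite{KS} with the elementary bound for $\la>n-\frac12$. That argument is not sharp at any point off the diagonal.

We obtain the sharp index on a two-dimensional set of exponents in every dimension.

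\begin{thm}\label{main}
There are numbers $\theta_n\in(0,1]$, with $\theta_1=1$, such that the following holds. If $1<p_1,p_2\le2$ and
\begin{equation}\label{sector}
\Big|\frac1{p_1}-\frac1{p_2}\Big|\le\theta_n\Big(\frac1{p_1}+\frac1{p_2}-1\Big),
\end{equation}
then $T_*^\la$ is bounded from $L^{p_1}(\rn)\times L^{p_2}(\rn)$ to $L^p(\rn)$ for every $\la>\la(p)$.
\end{thm}

When $n=1$, condition \eqref{sector} is no restriction, and the threshold in \eqref{old} is halved. In this case we can also decide what happens at the critical index.

\begin{thm}\label{end}
Let $n=1$ and $1<p_1,p_2<2$. Then $T_*^\la$ maps $L^{p_1}\times L^{p_2}$ to $L^p$ if and only if $\la>\la(p)$, and to $L^{p,\infty}$ if and only if $\la\ge\la(p)$.
\end{thm}

One would like to drop \eqref{sector} in all dimensions. This is impossible.

\begin{thm}\label{neg}
Let $n\ge2$ and $1<p_1,p_2\le2$. If $T_*^\la$ maps $L^{p_1}\times L^{p_2}$ to $L^{p,\infty}$, then
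$$
\la\ge n\Big(\frac1{p_1}-\frac12\Big)-\frac29.
$$
This number exceeds $\la(p)$ when $p_1<18/17$ and $p_2$ is equal or close to $2$.
\end{thm}

So on the square $1<p_1,p_2\le2$, He's question has a positive answer exactly when $n=1$.

\begin{rmk}
For $n\ge2$ our $\theta_n$ is small, and we do not compute it. Outside \eqref{sector}, interpolation with \eqref{old} gives boundedness for
$$
\la>\la(p)+\frac{|1/p_1-1/p_2|-\theta_n(1/p-1)}{2(1-\theta_n)}.
$$
Hence \eqref{old} is improved for all $1<p_1,p_2<2$.
\end{rmk}

Pointwise convergence follows in the usual way.

\begin{prop}
Let $\la,p_1,p_2$ be as in Theorem \ref{main}, or let $n=1$, $1<p_1,p_2<2$ and $\la=\la(p)$. If $f\in L^{p_1}$ and $g\in L^{p_2}$, then $A_t^\la(f,g)\to fg$ a.e. as $t\to\infty$.
\end{prop}

\begin{proof}
By the Hausdorff-Young inequality, $A_t^\la(f,g)(x)$ is continuous in $(f,g)\in L^{p_1}\times L^{p_2}$. So the weak type bound passes from Schwartz functions to all $f,g$ by Fatou's lemma. The function $\limsup_{t\to\infty}|A_t^\la(f,g)-fg|$ is subadditive in $f$ and in $g$, vanishes for Schwartz functions, and has $L^{p,\infty}$ norm $O(\|f\|_{p_1}\|g\|_{p_2})$. By density it vanishes a.e.
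\end{proof}

The main work is an estimate for the linear operator obtained when $f$ is a point mass (Proposition \ref{key}). Section 2 reduces Theorem \ref{main} to it. Section 3 proves it for $n=1$ and derives the endpoint bound, and Section 4 proves it for $n\ge2$. All the counterexamples are in Section 5.

We denote by $M$ the Hardy-Littlewood maximal operator, and $M_rf=(M|f|^r)^{1/r}$. Suprema are linearized whenever we interpolate.

\section{The Decompositions}

Fix a real smooth function $a$ supported in $[\frac12,2]$. For $R=2^j$, $j\ge1$, define
$$
U_R(f,g)(x)=\sup_{R\le t\le2R}\Big|\iint e^{it|(y,z)|}a(|(y,z)|)f(x-y)g(x-z)\,dydz\Big|.
$$
Let $U_{R,m}(f,g)(x)=U_R(f(2^{-m}\cdot),g(2^{-m}\cdot))(2^mx)$ and $U_R^*=\sup_{m\in\mathbb Z}U_{R,m}$.

The kernel of $A_t^\la$ is $t^{2n}K(ty,tz)$, where $K(X)=c|X|^{-n-\la}J_{n+\la}(|X|)$. For $|X|\ge1$, $K$ is a linear combination of the functions $e^{\pm i|X|}|X|^{-n-\la-1/2-k}$, $0\le k<n$, up to an error $O(|X|^{-2n-1/2})$. The error and the region $|X|\les1$ contribute $O(Mf\,Mg)$. We cut the rest smoothly into pieces $|(y,z)|\sim2^{-m}$ and define $R$ by $2^mR\le t<2^{m+1}R$. This gives
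\begin{equation}\label{dec}
T_*^\la(f,g)\les Mf\,Mg+\sum_a\sum_RR^{n-\frac12-\la}\big(U_R^*(f,g)+U_R^*(\bar f,\bar g)\big),
\end{equation}
where $a$ runs over $n$ fixed amplitudes. Our goal is therefore the decay $R^{-\beta(p_1,p_2)}$ for $U_R^*$, where
$$
\beta(p_1,p_2)=\Big(n-\frac12\Big)\Big(\frac1{p_1'}+\frac1{p_2'}\Big)=n-\frac12-\la(p).
$$

We begin with the elementary bounds.

\begin{lem}\label{easy}
We have $\|U_R(f,g)\|_1\les\|f\|_1\|g\|_1$ and $\|U_R(f,g)\|_1\les R^{\frac12-n}\|f\|_2\|g\|_2$. For $1\le r\le2$ we also have $\|U_R(1,g)\|_2\les R^{-\frac n2-\frac{n-1}{r'}}\|g\|_r$.
\end{lem}

\begin{proof}
The first bound is obvious. For the others we may assume, since the kernel has compact support, that $f,g$ are supported in a ball of radius $O(1)$. Write $e^{it\sqrt s}a(\sqrt s)=\int b_t(\si)e^{i\si s}d\si$. By van der Corput's lemma and integration by parts, $|b_t(\si)|\les R^{-1/2}$ on $[R/8,4R]$ and $|b_t(\si)|\les_N(R+|\si|)^{-N}$ elsewhere. Up to a rapidly decaying error, we get
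$$
U_R(f,g)\les R^{-1/2}\int_{R/8}^{4R}|f*e^{i\si|\cdot|^2}|\,|g*e^{i\si|\cdot|^2}|\,d\si .
$$
The Fourier transform of $e^{i\si|\cdot|^2}$ has modulus $c\si^{-n/2}$, which gives the second bound. It also gives the third for $r=2$, after we replace $1$ by a bump function $\chi$ and use $\|\chi*e^{i\si|\cdot|^2}\|_\infty\les\si^{-n/2}$. For $r=1$, the $y$ integral of the kernel is $O(R^{-n/2})$ by stationary phase at $y=0$. Interpolation finishes the proof.
\end{proof}

To leave the diagonal we need a new estimate. Put $d(x,z)=(|x|^2+|x-z|^2)^{1/2}$. For measurable $t:\rn\to[R,2R]$ let
$$
Sg(x)=\int e^{it(x)d(x,z)}a(d(x,z))g(z)\,dz .
$$

\begin{prop}\label{key}
The following bounds hold uniformly in $t(\cdot)$.

{\rm(i)} If $n=1$ and $1\le q<2$, then $\|Sg\|_1\les R^{-1/(2q')}\|g\|_q$.

{\rm(ii)} If $n\ge2$, there is $q=q_n\in(1,2)$ such that $\|Sg\|_1\les_\ep R^{\ep-(n-\frac12)/q'}\|g\|_q$ for all $\ep>0$.
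\end{prop}

For $n\ge2$ we set $\theta_n=q_n-1$.

\begin{cor}\label{single}
If $1\le r_1,r_2<2$ satisfy \eqref{sector}, then for every $\ep>0$
$$
\|U_R(f,g)\|_1\les R^{\ep-\beta(r_1,r_2)}\|f\|_{r_1}\|g\|_{r_2}.
$$
When $n=1$ this holds with $\ep=0$.
\end{cor}

\begin{proof}
Minkowski's inequality, translation invariance and Proposition \ref{key} give the bound at $(r_1,r_2)=(1,q)$ and $(q,1)$. Lemma \ref{easy} gives it at $(1,1)$ and $(2,2)$. Now interpolate, taking $q$ close to $2$ if $n=1$.
\end{proof}

To take the supremum in $m$ we use Burkholder's concave function inequality \cite{Bu}. Let $\mathbb E_m$ be the averaging operator over dyadic cubes of side $2^{-m}$.

\begin{lem}\label{conc}
Let $h_m\ge0$ and $V=\sum_m\mathbb E_mh_m$. Then $\|\sum h_m\|_s\les\|V\|_s$ for $0<s\le1$, and $\|\sum h_m\|_{s,\infty}\les\|V\|_{s,\infty}$ for $0<s<1$.
\end{lem}

\begin{proof}
We may assume that the sum is finite and $s<1$. Let $V_m=\sum_{k\le m}\mathbb E_kh_k$ and $\alpha>0$. Then
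$$
\min\Big(\sum h_m,\alpha\Big)\le\alpha1_{V>\alpha}+\sum h_m1_{V_m\le\alpha}.
$$
The last sum has the same integral as $\sum(\mathbb E_mh_m)1_{V_m\le\alpha}\le\min(V,\alpha)$. Hence $\int\min(\sum h_m,\alpha)\le2\int\min(V,\alpha)$. This implies the weak bound, and integration against $\alpha^{s-2}d\alpha$ gives the strong one.
\end{proof}

Let $P_m$ be the usual smooth Littlewood-Paley projections, and put $\mathcal G_rf=(\sum_m(M_rP_mf)^2)^{1/2}$ for $1<r<2$. By the Littlewood-Paley inequality and the Fefferman-Stein inequalities \cite{FS} for $\ell^{2/r}$, $\mathcal G_r$ is bounded on $L^s$ for $r<s<\infty$ and maps $L^r$ to $L^{r,\infty}$.

\begin{lem}\label{scales}
Suppose that $1<r_1,r_2<2$ and $\|U_R(f,g)\|_1\le B\|f\|_{r_1}\|g\|_{r_2}$. Then for all $l,l'\in\mathbb Z$ the operator $\sum_mU_{R,m}(P_{m+l}f,P_{m+l'}g)$ has norm $O(B)$ from $L^{p_1}\times L^{p_2}$ to $L^p$ if $r_i<p_i\le2$, and to $L^{p,\infty}$ if $p_i=r_i$. The same holds for any other family of kernels supported in $|(y,z)|\le2$.
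\end{lem}

\begin{proof}
By scaling and the support condition,
$$
\mathbb E_mU_{R,m}(f,g)\les B\,M_{r_1}f\,M_{r_2}g.
$$
So Lemma \ref{conc} applies with $V\les B\,\mathcal G_{r_1}f\,\mathcal G_{r_2}g$, and we conclude by H\"older's inequality.
\end{proof}

Only $O(j)$ values of $l$ and $l'$ matter. Set $f_m=\sum_{|l|\le(n+1)j}P_{m+l}f$, and define $g_m$ likewise.

\begin{lem}\label{mid}
Let $1<p_1,p_2\le2$ and $\ep>0$. Then $U_R^*(f,g)\le\sup_mU_{R,m}(f_m,g_m)+\mathcal E$, where
$$
\|\mathcal E\|_p\les R^{\ep-\beta(p_1,p_2)}\|f\|_{p_1}\|g\|_{p_2}.
$$
If $p<1$ this holds with $\ep=0$.
\end{lem}

\begin{proof}
Take $m=0$ and write $f=f^{lo}+f_0+f^{hi}$, and similarly for $g$. The kernel has Lipschitz constant $O(R)$, so the terms containing $f^{hi}$ or $g^{hi}$ are $O(R^{-n}Mf\,Mg)$. On $B(x,2)$ the function $f^{lo}$ differs by $O(R^{-n}Mf(x))$ from a constant of size $O(Mf(x))$. Also $U_R(1,1)\les R^{-n}$. After rescaling we may therefore take
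$$
\mathcal E\les Mf\,\sup_mU_{R,m}(1,g_m)+Mg\,\sup_mU_{R,m}(1,f_m)+R^{-n}Mf\,Mg .
$$
Let $1<r<p_2$. Apply Lemma \ref{conc} with $s=p_2/2$ to $h_m=U_{R,m}(1,P_{m+l}g)^2$. By Lemma \ref{easy}, $V^{1/2}\les R^{-\frac n2-\frac{n-1}{r'}}\mathcal G_rg$. Summing in $l$, we obtain
$$
\big\|\sup_mU_{R,m}(1,g_m)\big\|_{p_2}\les jR^{-\frac n2-\frac{n-1}{r'}}\|g\|_{p_2}.
$$
This suffices for $r$ close to $p_2$, because
$$
\frac n2+\frac{n-1}{p_2'}-\beta(p_1,p_2)=\Big(n-\frac12\Big)\Big(\frac1{p_1}-\frac12\Big)+\frac12\Big(\frac1{p_2}-\frac12\Big)
$$
is nonnegative, and is positive if $p<1$. The second term is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $1/r_i=1/p_i+\ep$ with $\ep$ small. These exponents satisfy \eqref{sector}. Corollary \ref{single} and Lemmas \ref{scales} and \ref{mid} give
$$
\|U_R^*(f,g)\|_p\les j^{2/p}R^{2n\ep-\beta(p_1,p_2)}\|f\|_{p_1}\|g\|_{p_2}.
$$
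So the series in \eqref{dec} converges in $L^p$ once $2n\ep<\la-\la(p)$.
\end{proof}

\section{The Proof of Proposition \ref{key} for $n=1$, and the Endpoint}

We use the $TT^*$ method, as Carleson \cite{Ca} did for the Schr\"odinger maximal function. The curvature of our phase vanishes along lines, and we decompose away from them.

\begin{proof}[Proof of Proposition \ref{key}(i)]
By symmetry we consider only $x>0$. Let
$$
Q(v,v')=vv'(v+v')-3vv'+2,
$$
and let $v_0\in(-1,0)$ be the real root of $Q(v,v)=0$. For $k\in\mathbb Z$, let $S_k^\pm$ be the part of $S$ where $2^k\le\pm(z/x-v_0)<2^{k+1}$.

Suppose that $(x,z)$ and $(x',z)$ lie in the support of the kernel of one such piece, and put $v=z/x$, $v'=z/x'$. We claim that
\begin{equation}\label{geom}
|x-x'|\les2^{-|k|},\qquad x^2x'^2|Q(v,v')|\gtrsim2^{-|k|}.
\end{equation}
Since $d\sim1$, we have $x\sim(1+|v|)^{-1}$. The numbers $v,v'$ have the same sign. If they are nonnegative, then $Q\ge2s^3-3s^2+2\ge1$, where $s=\sqrt{vv'}$. For negative arguments both partial derivatives of $Q$ are positive. So $Q\ne0$ when $v,v'$ lie on the same side of $v_0$, and \eqref{geom} follows for bounded $k$ by compactness. For large positive $k$ we have $x,x'\sim2^{-k}$ and $|Q|\sim2^{3k}$. For large negative $k$ we have $x,x'\sim1$, $x-x'=z(1/v-1/v')=O(2^k)$ and $|Q|\sim2^k$. This proves \eqref{geom}.

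Write $d=d(x,z)$ and $\tilde d=d(x',z)$. From $d_z=(z-x)/d$ and $d_{zz}=x^2/d^3$ we compute
$$
d_z\tilde d_{zz}-d_{zz}\tilde d_z=-(x-x')\,x^2x'^2\,Q(v,v')\,(d\tilde d)^{-3}.
$$
The kernel of $S_k^\pm(S_k^\pm)^*$ is an integral in $z$ with phase $\varphi=t(x)d-t(x')\tilde d$. Since $\varphi_z\tilde d_{zz}-\varphi_{zz}\tilde d_z$ is $t(x)$ times the last expression, we have
$$
|\varphi_z|+|\varphi_{zz}|\gtrsim R2^{-|k|}|x-x'|.
$$
The phase is algebraic of bounded degree. So the domain splits into $O(1)$ intervals on which $\varphi_z$ is monotone and one of the two derivatives obeys this lower bound. By van der Corput's lemma the kernel is $O((R2^{-|k|}|x-x'|)^{-1/2})$.

Schur's test and \eqref{geom} now give $\|S_k^\pm\|_{2\to2}\les R^{-1/4}$. By \eqref{geom} we also have $\|S_k^\pm\|_{1\to1}\les2^{-|k|}$. Hence $\|S_k^\pm\|_{q\to q}\les2^{-|k|(2/q-1)}R^{-1/(2q')}$. We sum in $k$ and note that $Sg$ is supported in $[-2,2]$.
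\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{end}]
We first show that for all $1<p_1,p_2<2$,
\begin{equation}\label{lossless}
\|U_R^*(f,g)\|_{p,\infty}\les R^{-\beta(p_1,p_2)}\|f\|_{p_1}\|g\|_{p_2}.
\end{equation}
We use the inequality $\|\sum h_k\|_{p,\infty}^p\les\sum\|h_k\|_{p,\infty}^p$, valid for $p<1$ \cite{STW}. We may assume that $j$ is large. By Lemma \ref{mid} it is enough to bound $\sup_mU_{R,m}(f_m,g_m)$.

Let $l_*=\lfloor j/4\rfloor$. Take a smooth dyadic partition of unity $\sum_{l=0}^{l_*}\chi_l=1$ on $[-2,2]$, with $\chi_l$ supported in $|y|\sim2^{-l}$ for $l<l_*$ and in $|y|\les2^{-l_*}$ for $l=l_*$. Let $U_R^{l,l'}$ be $U_R$ with the factor $\chi_l(y)\chi_{l'}(z)$ inserted in the kernel.

Since $\|\widehat{\chi_l}\|_1\les1$, the inserted factor is an average of modulations. So $U_R^{l,l'}$ satisfies Corollary \ref{single}. Its norm from $L^1\times L^1$ to $L^1$ is $O(2^{-\max(l,l')})$. By interpolation, its norm from $L^{p_1}\times L^{p_2}$ to $L^1$ is
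$$
O\big(2^{-c\max(l,l')}R^{-\beta(p_1,p_2)}\big),\qquad c=c(p_1,p_2)>0.
$$

If $\max(l,l')=l_*$, we apply Lemma \ref{scales} to all the Littlewood-Paley pieces of $f_m$ and $g_m$. The gain $R^{-c/4}$ absorbs the powers of $j$.

If $l,l'<l_*$, the $y$ derivative of the phase has size $2^{j-l}\ge2^lR^{1/2}$, and similarly for $z$. By integration by parts, the Fourier transform of the kernel decays rapidly in $R(1+|\xi|+|\eta|)$ unless $|\xi|\sim2^{j-l}$ and $|\eta|\sim2^{j-l'}$. So, up to an error $O(R^{-1}Mf\,Mg)$, only $O(1)$ pieces of $f_m$ and $g_m$ contribute. Lemma \ref{scales} and summation in $l,l'$ yield \eqref{lossless}.

Now let $\la=\la(p)$ and $\mathcal T=\sum_RR^{1/2-\la}U_R^*$. We sum in $R$ by Bourgain's argument \cite{Bo}. Suppose $|f|\le1_E$ and $|g|\le1_F$, with $|E|\le2^i$ and $|F|\le2^k$, and let $\mu>0$. Fix a small $\de>0$. Use \eqref{lossless} with $1/p_1+\de$ in place of $1/p_1$ when $R^{1/2}\le2^{-i}\mu$, and with $1/p_1-\de$ otherwise. The terms then have norms $O(R^{\pm\de/2})$. Summing the two geometric series, we find that the decreasing rearrangement of $\mathcal T(f,g)$ at $2\mu$ is $O(2^{i/p_1+k/p_2}\mu^{-1/p})$.

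This holds for every pair in $(1,2)^2$ with the same $p$, so
$$
\|\mathcal T(f,g)\|_{p,\infty}\les2^{i/p_1+k/p_2-\de|i-k|}.
$$
A general $f$ can be split by its level sets as $\sum_ib_i2^{-i/p_1}f^{(i)}$, where $|f^{(i)}|\le1_{E_i}$, $|E_i|\le2^i$ and $\|b\|_{\ell^{p_1}}\les\|f\|_{p_1}$. Split $g$ in the same way, with coefficients $c_k$. By H\"older's inequality,
$$
\|\mathcal T(f,g)\|_{p,\infty}^p\les\sum_{i,k}2^{-\de p|i-k|}|b_ic_k|^p\les\|f\|_{p_1}^p\|g\|_{p_2}^p .
$$
With \eqref{dec} this proves the weak type bound. The strong bounds are in Theorem \ref{main}.
\end{proof}

\section{The Proof of Proposition \ref{key} for $n\ge2$}

We will show that the adjoint of $S$, applied to a bounded function, can be large at only about $R^{1/2}$ points that are $R^{-1}$-separated. The tool is a bound for the number of phases that can resonate with a single function $t(x)$. We apply it first to the phases $d(\cdot,z)$ and then to their differences.

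Fix $\ep>0$, let $R$ be large, and let $R^\ep\le L\le R$. We write $X\lea Y$ if $X\le L^CY$ with $C$ depending only on $n$. In particular, constants and $\log R$ are $\lea1$. Terms that are $O_N(L^{-N})$ for all $N$ are smaller than any power of $1/R$, and we call them negligible. For a smooth function $\Phi$ put
$$
[\Phi]=|\Phi|+|\nabla\Phi|+|{\wedge^2}\nabla^2\Phi|^{1/2},
$$
where $\wedge^2\nabla^2\Phi$ is the list of $2\times2$ minors of the Hessian.

\begin{lem}\label{res}
Let $\Om\subset\rn$ be a cube whose side is $\gea1$ and at most $1$. Let $W\subset\mathbb R^{2n}$ be a $1$-separated set in a ball of radius $D$, where $1\le D\les R$. Let $\Psi_w$, $w\in W$, be real smooth functions such that each $\Phi=\Psi_w-\Psi_{w'}$ satisfies
\begin{equation}\label{hyp}
|\partial^\alpha\Phi|\le C_\alpha|w-w'|\ \text{ for all }\alpha,\qquad[\Phi]\gea|w-w'|
\end{equation}
on $2\Om$. Suppose that for some measurable $t:\Om\to[1,2]$ and $|h|\le1$,
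$$
\Big|\int_\Om h(x)e^{it(x)\Psi_w(x)}dx\Big|\gea1\qquad\text{for all }w\in W.
$$
Then $\#W\lea D$.
\end{lem}

The choice of a densest ball below follows Heo, Nazarov and Seeger \cite{HNS}, and the use of local constancy in $t$ follows \cite{T02,GW}. A Hessian of rank two gives the decay $|w-w'|^{-1}$, which just fails to be enough; the same borderline appears in \cite{Cl}. We get past it by deleting, for each $w$, a small set of points $x$. This set is found by an averaging argument as in Kaufman's projection theorem \cite{Ka}.

\begin{proof}
Let $\gamma$ be the maximum of $\#(W\cap B)/r$ over closed balls $B$ of radius $r\in[1,D]$. It suffices to prove $\gamma\lea1$. Restricting $W$ to a maximizing ball, we may assume that
\begin{equation}\label{dens}
\#W=\gamma D,\qquad\nu(w,r):=\#(W\cap B(w,r))\le\gamma r\quad(r\ge1).
\end{equation}

For $\Phi$ as in \eqref{hyp} with $w\neq w'$, any $\de>0$ and any cube $Q\subset2\Om$ of side $s$, we have
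\begin{align}
|\{x\in2\Om:|\Phi|\le\de|w-w'|\}|&\lea\de^{1/2},\label{s1}\\
|\{x\in Q:|\Phi|+|\nabla\Phi|\le\de|w-w'|\}|&\lea\de^2s^{n-2}.\label{s2}
\end{align}
To see this, divide $\Phi$ by $|w-w'|$. We may assume $\de\le L^{-C}$ with $C$ large. Cut the domain into $\lea1$ cubes of side at most $L^{-C}$. On a cube meeting the first set, a fixed directional derivative of order one or two is $\gea1$ in size, which gives \eqref{s1}. On a cube meeting the second set, a fixed $2\times2$ submatrix of the Hessian is nearly constant and has determinant $\gea1$ in size. So two components of $\nabla\Phi$ form an injective map of two of the variables, with Jacobian $\gea1$. This gives \eqref{s2}.

\smallskip
\emph{Step 1: the deleted sets.} Let $K=L^{C_0}$, where $C_0=C_0(n)$ is large. Until $C_0$ is fixed at the end, the exponents implied by $\lea$ do not depend on it. Put $s_k=K^{-(3/2)^k}$, choose $k_0$ with $(3/2)^{k_0}\ge2n+k_0+1$, and set $\si=s_{k_0}$. Below, $r$ runs over the powers of two in $[\si^{-2},2D]$, and $0\le k<k_0$.

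Say that $w$ has \emph{type} $(r,k)$ if $\nu(w,s_{k+1}r)\le K^{-1}\nu(w,s_kr)$. For such $w$ define
$$
\mu_{w,r,k}(x)=\#\{w''\in W\cap B(w,s_kr):|\Psi_w(x)-\Psi_{w''}(x)|\le s_k^{7/4}r\}.
$$
Applying \eqref{s1} with $\de=s_k^{1/4}$ to those $w''$ with $|w-w''|>s_{k+1}r$, we get
$$
\int_\Om\mu_{w,r,k}\lea K^{-1/8}\nu(w,s_kr).
$$
Let $E_w$ be the set of $x\in\Om$ such that $\mu_{w,r,k}(x)>K^{-1/16}\nu(w,s_kr)$ for some type $(r,k)$ of $w$. There are $O(\log R)$ types, so $|E_w|\lea K^{-1/16}$.

\smallskip
\emph{Step 2: reduction to tangencies.} Partition $\Om$ into congruent cubes $I$ of side $\sim\si$. As $C_0$ is large, the hypothesis gives $\sum_{I\not\subset E_w}|\int_Ihe^{it\Psi_w}|\gea1$ for each $w$. Hence, for suitable $|c_{w,I}|=1$,
$$
\#W\lea\sum_I\int_I|F_I(x,t(x))|\,dx,\qquad F_I(x,t)=\sum_{w:\,I\not\subset E_w}c_{w,I}e^{it\Psi_w(x)}.
$$
The frequencies of $F_I(x,\cdot)$ lie in an interval of length $LD$. Therefore
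$$
|F_I(x,t_0)|^2\les_NLD\int|F_I(x,t)|^2(1+LD|t-t_0|)^{-N}dt.
$$
Take bump functions $\chi_I\ge1_I$ supported in $2I$, and $\phi\ge1_{[1/2,3]}$ supported in $[\frac14,4]$. By the Cauchy-Schwarz inequality, up to a negligible term,
\begin{equation}\label{L2}
(\#W)^2\lea D\sum_I\iint\chi_I(x)\phi(t)|F_I(x,t)|^2dxdt .
\end{equation}

Expand the square. The pairs with $|w-w'|<2\si^{-2}$ contribute $O(\si^{-4n}\#W)$ to the sum. Any other pair has $r\le|w-w'|<2r$ for one of our $r$. For this pair let $\Phi=\Psi_w-\Psi_{w'}$ and
$$
\tau(w,w')=\{x\in2\Om:|\Phi(x)|\le L^2,\ |\nabla\Phi(x)|\le Lr^{1/2}\}.
$$
Cut $\chi_I$ smoothly into pieces supported in boxes of diameter $O(r^{-1/2})$, noting that $r^{-1/2}\le\si$. If a box is not contained in $\tau(w,w')$, then either $|\nabla\Phi|\ge Lr^{1/2}/2$ throughout it or $|\Phi|\ge L^2/2$ throughout it. Its contribution is then negligible, by integration by parts in $x$ or in $t$.

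Let $\Om_{w'}$ be the union of the cubes $2I$ with $I\not\subset E_{w'}$, and put
$$
\Sigma(w,r)=\sum_{w':\,r\le|w-w'|<2r}|\tau(w,w')\cap\Om_{w'}| .
$$
From \eqref{dens} and \eqref{L2} we conclude that
\begin{equation}\label{boot}
\gamma\lea\si^{-4n}+\max_{w,r}\Sigma(w,r).
\end{equation}

\smallskip
\emph{Step 3: $\Sigma(w,r)\lea K^{-1/16}\gamma$.} By \eqref{s2}, for each cube $Q\subset2\Om$ of side $s$,
\begin{equation}\label{tang}
|\tau(w,w')\cap Q|\lea r^{-1}s^{n-2}.
\end{equation}

Suppose first that $w'$ has none of the types $(r,k)$, $0\le k<k_0$. Then
$$
\nu(w',r/K)\le K^{k_0}\nu(w',\si r)\le K^{-2n-1}\gamma r .
$$
The ball $B(w,2r)$ is covered by $O(K^{2n})$ sets of diameter $r/K$, so it contains $O(\gamma r/K)$ such $w'$. By \eqref{tang} with $Q=2\Om$, they contribute $\lea\gamma/K$.

Now fix $k$, put $s=s_k$, and consider the $w'$ of type $(r,k)$ that occur in $\Sigma(w,r)$. Group them into clusters $X$, using a grid of cubes of diameter $sr$, and pick $w_X\in X$. Partition $2\Om$ into cubes $Q$ of side $\sim s$. Call $w'$ and $Q$ \emph{incident} if $Q$ meets $\tau(w,w')\cap\Om_{w'}$. In that case, since $s^2r\ge1$, Taylor's formula gives
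\begin{equation}\label{taylor}
|\Psi_w-\Psi_{w'}|\lea s^2r,\qquad|\nabla(\Psi_w-\Psi_{w'})|\lea sr
\end{equation}
at all points of $2\Om$ within $O(s)$ of $Q$. We make two counts.

First, if $Q$ is incident to some element of $X$, then $\Phi=\Psi_w-\Psi_{w_X}$ satisfies $|\Phi|+|\nabla\Phi|\lea sr$ on $Q$. By \eqref{s2} on $2\Om$, there are $\lea s^{2-n}$ such cubes $Q$.

Second, fix $Q$ and one $w'\in X$ incident to it. Since $Q$ meets $\Om_{w'}$, there is $x_0\in\Om\setminus E_{w'}$ within $O(s)$ of $Q$. If $w''\in X$ is also incident to $Q$, then \eqref{taylor} gives
$$
|\Psi_{w'}(x_0)-\Psi_{w''}(x_0)|\le L^Cs^2r\le s^{7/4}r .
$$
So at most $\mu_{w',r,k}(x_0)\le K^{-1/16}\nu(w_X,2sr)$ elements of $X$ are incident to $Q$.

The balls $B(w_X,2sr)$ have bounded overlap and lie in $B(w,4r)$. By the two counts and \eqref{tang}, type $(r,k)$ contributes
$$
\lea\sum_Xs^{2-n}\cdot K^{-1/16}\nu(w_X,2sr)\cdot r^{-1}s^{n-2}\les K^{-1/16}\,\frac{\nu(w,4r)}r\les K^{-1/16}\gamma .
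$$
This completes Step 3.

Now \eqref{boot} reads $\gamma\le L^C(\si^{-4n}+K^{-1/16}\gamma)$ with $C$ independent of $C_0$. We fix $C_0$ large enough to absorb the last term, and obtain $\gamma\lea1$.
\end{proof}

Next we check that differences of the phases $d(\cdot,z)$ satisfy \eqref{hyp} at most points. Define
$$
\psi(x;z,v,\rho)=\frac{d(x,z+\rho v)-d(x,z)}\rho=\frac{\rho|v|^2-2v\cdot(x-z)}{d(x,z+\rho v)+d(x,z)} .
$$
This function is real analytic, also at $\rho=0$, wherever both values of $d$ are positive. For $\om\in\mathbb C^{2n}$ regard $\Phi_\om=\om\cdot\nabla_{z,v}\psi$ as a function of $x$, and put
$$
\mathcal N(x;z,v,\rho)=\min_{\om\in\mathbb R^{2n},\,|\om|=1}[\Phi_\om](x).
$$
Let $\mathcal K$ be the compact set on which $|x|,|z|\le10$, $1\le|v|\le2$, $0\le\rho\le1$, and both values of $d$ are at least $\frac14$.

\begin{lem}\label{nondeg}
There is $c=c(n)>0$ such that, uniformly in $z,v,\rho$ and $0<\de<1$,
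$$
|\{x:(x,z,v,\rho)\in\mathcal K,\ \mathcal N(x;z,v,\rho)\le\de\}|\les\de^c .
$$
\end{lem}

\begin{proof}
Consider the system
\begin{equation}\label{sys}
\Phi_\om(x)=0,\qquad\nabla\Phi_\om(x)=0,\qquad\wedge^2\nabla^2\Phi_\om(x)=0
\end{equation}
of real linear and quadratic forms in $\om$. By elimination theory \cite{vdW}, there is a real polynomial $\mathcal R$ in the coefficients of a real system of this shape which vanishes exactly when the system has a nonzero complex solution. (Take the sum of the squares of a resultant system.) If $\mathcal N\le\de$, then a change of size $O(\de)$ in the coefficients makes \eqref{sys} solvable. Hence $|\mathcal R|\les\de$ at such points of $\mathcal K$.

The function $\mathcal R(x;z,v,\rho)$ is real analytic. It suffices to show that for each $(z,v,\rho)$ with $v\ne0$, it does not vanish identically on the connected set $x\ne0$. Indeed, some derivative in $x$ is then nonzero at each point of $\mathcal K$, and the lemma follows from the one-dimensional sublevel set estimate and compactness.

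Now $\psi$ is invariant under $(x,z,\rho)\mapsto(\kappa x,\kappa z,\kappa\rho)$ for $\kappa>0$, and so is the solvability of \eqref{sys}. If $\mathcal R(v;0,v,0)\ne0$, then by continuity $\mathcal R(v/\kappa;z,v,\rho)\ne0$ for small $\kappa$. So we only need to examine $x=v$, $z=0$, $\rho=0$.

For $z=0$, $\rho=0$ and $\om=(e,e')$, we have
$$
2d(x,0)\,\Phi_\om(x)=2v\cdot e-2e'\cdot x-\Gamma(x),\qquad\Gamma(x)=\frac{(v\cdot x)(e\cdot x)}{|x|^2}.
$$
The factor $2d$ does not affect \eqref{sys}, and $\Gamma$ is homogeneous of degree zero. Suppose that $\om\ne0$ solves \eqref{sys} at $x=v$. The second equation says $2e'=-\nabla\Gamma(v)$. So $e\ne0$, and $e'\cdot v=0$ by Euler's identity. The first equation then gives $v\cdot e=0$. Thus $\nabla\Gamma(v)=e$, and $\nabla^2\Gamma(v)v=-e$ by Euler's identity again.

Take $v$ along the first axis. Then $\nabla^2\Gamma(v)$ has $(1,1)$ entry $0$ and $(1,i)$ entries $-e_i/|v|$. For some $i\ge2$ the minor $-e_i^2/|v|^2$ is nonzero, which contradicts the third equation.
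\end{proof}

\begin{proof}[Proof of Proposition \ref{key}(ii)]
Let $|h|\le1$ and
$$
G(z)=\int e^{it(x)d(x,z)}a(d(x,z))h(x)\,dx .
$$
This function is bounded and supported in $|z|\le4$. We claim that every $R^{-1}$-separated set $Z\subset\{|G|\ge1/L\}$ satisfies
\begin{equation}\label{large}
\#Z\lea R^{1/2}.
\end{equation}
Granting this, $|\{|G|\ge1/L\}|\le L^CR^{\frac12-n}$ for $R^\ep\le L\le R$. We may take $C\ge n+1$, and then this bound is trivial for $L>R$. For $L<R^\ep$ we use the bound at $L=R^\ep$. With $q'=C+1$ it follows that $\|G\|_{q'}^{q'}\les R^{C\ep+\frac12-n}$, which is the dual form of the proposition.

To prove \eqref{large}, cut the $x$ domain into cubes of side $L^{-2}$. On each of them $a(d(x,z))$ varies by $O(L^{-2})$. So for each $z\in Z$ there is a cube $\Om$, meeting the support of $a(d(\cdot,z))$, such that
\begin{equation}\label{coh}
\Big|\int_\Om h(x)e^{it(x)d(x,z)}dx\Big|\gea1 .
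\end{equation}
Passing to a fraction $\gea1$ of $Z$, we may assume that $\Om$ is the same for all $z$ and that $Z$ has diameter at most $1/100$. Then $d(x,z)\ge\frac14$ for $x\in2\Om$ and $z$ within $1/10$ of $Z$. Let $N=\#Z$. In both applications of Lemma \ref{res} we use the function $t(x)/R$.

\smallskip
\emph{Single points.} Take $w=(Rz,0)$ and $\Psi_w=Rd(\cdot,z)$. For $\Phi=\Psi_w-\Psi_{w'}$, the function $(d(\cdot,z)+d(\cdot,z'))\Phi$ is affine, with gradient of length $2|w-w'|$. So $|\Phi|+|\nabla\Phi|\gtrsim|w-w'|$, and Lemma \ref{res} gives
\begin{equation}\label{one}
\#(Z\cap B(z,s))\lea Rs,\qquad R^{-1}\le s\le1 .
\end{equation}

\smallskip
\emph{Pairs.} By \eqref{coh}, $N\lea\int_\Om|\sum_zc_ze^{it(x)d(x,z)}|dx$ for some $|c_z|=1$. By the Cauchy-Schwarz inequality, there are $\gea N^2$ pairs $(z,z')\in Z^2$ with
\begin{equation}\label{pair}
\Big|\int_\Om e^{it(x)(d(x,z')-d(x,z))}dx\Big|\gea1 .
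\end{equation}
If half of them have $|z-z'|\le R^{-1/2}$, then \eqref{one} gives \eqref{large}. Otherwise there is $\rho\gtrsim R^{-1/2}$ such that $\gea N^2$ of them have the form $z'=z+\rho v$ with $1\le|v|\le2$. To such a pair we attach
$$
w=R\rho\,(z,v),\qquad\Psi_w=R\rho\,\psi(\cdot\,;z,v,\rho)=R\big(d(\cdot,z')-d(\cdot,z)\big).
$$

By Lemma \ref{nondeg} we can choose $\de=L^{-C_1}$ so that, for each pair, the measure of $\{x\in\Om:\mathcal N\le\de\}$ is less than half the left side of \eqref{pair}. Cut $\Om$ into cubes of side $\sim\de^3$. For each pair, \eqref{pair} still holds on one of these cubes $\Om'$ that contains a point where $\mathcal N>\de$. After one more pigeonholing we have $\gea N^2$ pairs with the same $\Om'$, whose parameters $(z,v)$ lie within $\de^3$ of each other.

Take two of these pairs and let $\om=(w-w')/|w-w'|$. The function $(\Psi_w-\Psi_{w'})/|w-w'|$ differs from $\Phi_\om$ by $O(\de^3)$ in $C^2(2\Om')$, and the $2$-jet of $\Phi_\om$ varies by $O(\de^3)$ on $2\Om'$. Hence
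$$
[\Psi_w-\Psi_{w'}]\ge(\de-C\de^{3/2})|w-w'|\quad\text{on }2\Om',
$$
and \eqref{hyp} holds there.

All the points $w$ lie in a ball of radius $O(R\rho)$. If $w$ is confined to a unit ball, then $z$ is confined to a ball of radius $(R\rho)^{-1}$, and $z$ determines $z'$ up to $O(1/R)$. By \eqref{one}, a unit ball therefore contains $\lea\rho^{-1}$ of the points $w$. So they contain a $1$-separated set with $\gea\rho N^2$ elements. Lemma \ref{res} gives $\rho N^2\lea R\rho$, which is \eqref{large}.
\end{proof}

\section{Final Remarks}

We now turn to necessary conditions. They come from comparing $T_*^\la$ with a product of Schr\"odinger waves.

\begin{lem}\label{lower}
Let $f,g$ be Schwartz functions, $x\in\rn$, $E_0\in\mathbb R$ and $0<\ell\le s_0/2$. Put
$$
F(s)=e^{isE_0}\,(e^{is\Delta/2}f)(x)\,(e^{is\Delta/2}g)(x).
$$
If $|F(s)-F(s_0)|\le\frac12|F(s_0)|$ for $|s-s_0|\le\ell$, then
$$
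T_*^\la(f,g)(x)\gtrsim\ell\,s_0^{-\la-1}(|E_0|+\ell^{-1})^{-\la}|F(s_0)| .
$$
\end{lem}

\begin{proof}
Let $\varphi(s)=e^{isE_0}\phi((s-s_0)/\ell)$, where $\phi\ge0$ is a bump function on $[-1,1]$. Put $H(E)=\int\varphi(s)(is)^{\la+1}e^{-isE}ds$. Then $|H(E)|\les_Ns_0^{\la+1}\ell(1+\ell|E-E_0|)^{-N}$. The formula for the Fourier transform of $E_+^\la$ gives
$$
\int_0^\infty(E-\om)_+^\la H(E)\,dE=\Gamma(\la+1)\int\varphi(s)e^{-is\om}ds\qquad(\om\ge0).
$$
Taking $\om=(|\xi|^2+|\eta|^2)/2$, we obtain
$$
\ell|F(s_0)|\les\Big|\int\phi\Big(\frac{s-s_0}\ell\Big)F(s)\,ds\Big|\les T_*^\la(f,g)(x)\int_0^\infty E^\la|H(E)|\,dE.\qedhere
$$
\end{proof}

Write $x=(x_1,x')$. The first example is a Gaussian version of those in \cite{T98,He}, and we give it for all $n$.

\begin{proof}[Proof of necessity in Theorem \ref{end}]
For large $\Lambda$ let $f_\Lambda(x)=\exp(i\Lambda x_1-x_1^2/2-\Lambda^2|x'|^2/2)$. Then $u=e^{is\Delta/2}f_\Lambda$ equals
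$$
(1+is)^{-\frac12}(1+i\Lambda^2s)^{-\frac{n-1}2}\exp\Big(i\Lambda x_1-\frac{i\Lambda^2s}2-\frac{(x_1-\Lambda s)^2}{2(1+is)}-\frac{\Lambda^2|x'|^2}{2(1+i\Lambda^2s)}\Big).
$$
Let $\Lambda\le x_1\le2\Lambda$, $|x'|\le\Lambda$, $s_0=x_1/\Lambda$ and $E_0=\Lambda^2+|x'|^2/s_0^2$. At $s_0$ we have $|u|\sim\Lambda^{1-n}$ and $\partial_s\log u=-iE_0/2+O(1)$. Near $s_0$ we have $\partial_s^2\log u=O(\Lambda^2)$. Lemma \ref{lower} with $\ell=c/\Lambda$ gives
$$
T_*^\la(f_\Lambda,f_\Lambda)(x)\gtrsim\Lambda^{1-2n-2\la}
$$
on a set of measure $\sim\Lambda^n$. Since $\|f_\Lambda\|_{p_1}\|f_\Lambda\|_{p_2}\sim\Lambda^{-(n-1)/p}$, a weak type bound forces $\la\ge\la(p)$.

Now let $n=1$ and $\la=\la(p)$. Let $f$ be the sum of $f_\Lambda$ over $J$ distinct large powers $\Lambda$ of $8$. By orthogonality, $\|f\|_r\les J^{1/2}$ for $1\le r\le2$. At the points $(x,s)$ used above for one $\Lambda$, the other waves add up to $O(e^{-c\Lambda^2})$. So $T_*^\la(f,f)\gtrsim\Lambda^{-1/p}$ on each interval $[\Lambda,2\Lambda]$. A strong type bound would give $J^{1/p}\les J$, which is false because $p<1$.
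\end{proof}

The second example needs a second variable. We choose an astigmatic beam whose oscillation in time cancels that of a point source to high order.

\begin{proof}[Proof of Theorem \ref{neg}]
Let $\ep$ be small and $R=\ep^{-9}$. For $\frac12\le\kappa\le2$ let $f_\kappa(x)=R^ne^{-R^2|x|^2/(2\kappa^2)}$. For $|x|\le2$ and $1\le s\le3$,
$$
e^{is\Delta/(2R)}f_\kappa(x)=R^{n/2}b(x,s)e^{iR|x|^2/(2s)},\qquad|b|\sim1,\quad|\partial_sb|\les1 .
$$
Let $B$ be the $n\times n$ matrix with upper left block $\frac18\left(\begin{smallmatrix}-1&\sqrt3\\\sqrt3&13\end{smallmatrix}\right)$ and zeros elsewhere. Then $B_{11}=-\frac18$ and $(B^2)_{11}=(B^3)_{11}=\frac1{16}$. Put
$$
\mathcal M=B+i\,\mathrm{diag}(\ep^3,\ep,\dots,\ep),\qquad\mathcal M_\si=\mathcal M(I+\si\mathcal M)^{-1}.
$$
For $|\si|\le2\ep$ the Neumann series gives
\begin{equation}\label{match}
(\mathcal M_\si)_{11}=-\frac18-\frac\si{16}+\frac{\si^2}{16}+O(\ep^3)=-\frac{(1+\si)^2}{(2+\si)^3}+O(\ep^3).
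\end{equation}
It also gives $\mathrm{Im}\,\mathcal M_\si=O(\ep)$, and $\mathrm{Im}(\mathcal M_\si)_{1k}=O(\ep^2)$ for $k\ge2$.

With $e_1=(1,0,\dots,0)$, let
$$
g_0(x)=\exp\big(iR(x_1+\tfrac12(x-e_1)\cdot\mathcal M(x-e_1))\big),\qquad g=e^{-i\Delta/R}g_0 .
$$
For $s=2+\si$ and $Y=x-(1+\si)e_1$ we have
$$
e^{is\Delta/(2R)}g(x)=\det(I+\si\mathcal M)^{-1/2}\exp\big(iR(x_1-\tfrac\si2+\tfrac12Y\cdot\mathcal M_\si Y)\big).
$$
So the product of the two waves has the phase $R\Theta$, where
$$
\Theta=\frac{|x|^2}{2s}+x_1-\frac\si2+\frac12Y\cdot\mathcal M_\si Y.
$$

Let $\Om=\{|x_1-1|\le\ep,\ |x'|\le\ep^4\}$. Fix $x\in\Om$ and put $s_0=1+x_1$. For $|s-s_0|\le\ep^3$ we have $|Y|\les\ep^3$. Since $\partial_\si\mathcal M_\si=-\mathcal M_\si^2$, \eqref{match} yields
$$
\partial_s^2\Theta=\frac{|x|^2}{s^3}+(\mathcal M_\si)_{11}+O(|Y|)=O(\ep^3).
$$
At $s_0$ we have $Y=(0,x')$. There $\mathrm{Im}\,\Theta=O(\ep^9)$, $\partial_s\Theta=O(1)$, and
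$$
\mathrm{Im}\,\partial_s\Theta=-\mathrm{Im}\big(e_1\cdot\mathcal M_\si Y+\tfrac12Y\cdot\mathcal M_\si^2Y\big)=O(\ep^6).
$$
Thus Lemma \ref{lower} applies at time $s_0/R$, with $\ell=c\ep^3/R$ and $E_0=-R^2\,\mathrm{Re}\,\partial_s\Theta(s_0)$. It gives
\begin{equation}\label{beam}
T_*^\la(f_\kappa,g)\gtrsim R^{n/2-\la}\ep^3\quad\text{on }\Om .
\end{equation}

We have $|\Om|\sim\ep^{4n-3}$ and $\|g\|_2^2\sim\ep^{4n-1}$. The identity $xe^{-i\Delta/R}=e^{-i\Delta/R}(x+2iR^{-1}\nabla)$ shows that also $\|(1+|x|)^ng\|_2^2\les\ep^{4n-1}$.

We now spread out $\Om$ by Stein's randomization \cite{St}, using rotations and dilations. Take $J\sim|\Om|^{-1}$ independent uniformly distributed pairs $(\kappa_k,O_k)\in[\frac12,2]\times SO(n)$. Let $g_k(x)=g(\kappa_kO_kx)$ for $1\le k\le J$, and let $\tilde g=\sum_k\pm g_k$ with independent random signs. Since $p_2\le2$,
$$
\mathbb E\|\tilde g\|_{p_2}^2\les\mathbb E\|(1+|x|)^n\tilde g\|_2^2\les J\ep^{4n-1}\sim\ep^2 .
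$$

Let $\frac34\le|x|\le\frac32$. With probability $\gtrsim1$, some $\kappa_kO_kx$ lies in $\Om$. In that case $T_*^\la(f_1,g_k)(x)=T_*^\la(f_{\kappa_k},g)(\kappa_kO_kx)$ obeys \eqref{beam}. For at least one choice of the $k$th sign, $T_*^\la(f_1,\tilde g)(x)$ is at least as large. So the set where $T_*^\la(f_1,\tilde g)\gtrsim R^{n/2-\la}\ep^3$ has expected measure $\gtrsim1$.

As $\|f_1\|_{p_1}\sim R^{n-n/p_1}$, a weak type bound implies $R^{n/2-\la}\ep^3\les R^{n-n/p_1}\ep$. Since $\ep^2=R^{-2/9}$, the theorem follows.
\end{proof}

For $n\ge2$ a gap remains between Theorems \ref{main} and \ref{neg}. What is the largest admissible $\theta_n$, and can it be bounded below independently of $n$? As $(p_1,p_2)\to(1,2)$, our lower bound for the critical index tends to $\frac n2-\frac29$ and the upper bound \eqref{old} tends to $\frac n2$. What is the true value?

\end{document}
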